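\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\opt}{\mathsf{CS}^{\ast}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Optimal Price Discrimination for a Seller with Unknown Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study price discrimination through an intermediary that knows the buyer's value but not the seller's cost. The intermediary sends a signal about the value, and the seller posts her most profitable price. The \emph{regret} of a signaling scheme is the largest amount, over all costs, by which its consumer surplus falls short of the best surplus attainable when the cost is known. Arieli \textit{et al}.~\cite{ABMT} showed that the regret can be kept to a $1/e$ fraction of the optimal surplus at cost zero, and that this is tight when the buyer has two possible values. Their work leaves the optimal regret undetermined for three or more values.

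We determine the optimal regret, and a scheme that attains it, for every prior with finite support and every closed set of possible costs. The regret is given by an explicit formula, which takes linear time to evaluate when the cost is unrestricted. The scheme is built by adapting the continuous process of Ko and Munagala~\cite{KM22}, so that each signal makes several different sellers indifferent, each between her own pair of prices.

We finally show that the fraction $1/e$ is optimal for \emph{no} prior with three or more positive values. For uniform priors the optimal fraction tends to $e^{-\pi/2}\approx 0.208$. For some priors with $n$ values, every mixture of equal revenue schemes designed for a single cost has $\Omega(n)$ times the optimal regret.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller offers one item to a buyer whose value is drawn from a known prior. The seller has a cost for the item and posts the price that maximizes her expected profit. This price is usually above her cost, so some buyers who value the item more than she does go unserved.

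\medskip\noindent{\bf Price Discrimination with a Known Cost.}
Suppose an intermediary observes the buyer's value and sends the seller a signal about it. Bergemann, Brooks, and Morris~\cite{BBM} showed that the signals can be chosen so that every efficient trade takes place while the seller earns no more than before. No scheme can give the buyer more.

Their signals are tuned to the seller's cost. Each one leaves her exactly indifferent among all prices in its support, and she breaks the tie by charging the lowest. A seller whose cost is slightly higher strictly prefers the \emph{highest} price in every signal, and the buyer gets nothing. This matters for a platform such as an ad exchange, which may predict an advertiser's value well and yet have no view of what a publisher could earn elsewhere.

\medskip\noindent{\bf Price Discrimination with an Unknown Cost.}
Arieli, Babichenko, Madmon, and Tennenholtz~\cite{ABMT} proposed to judge a scheme by its regret. Write $\opt(c)$ for the largest consumer surplus attainable when the cost is known to be $c$. The regret of a scheme is the largest gap, over all $c\ge 0$, between $\opt(c)$ and the surplus that the scheme delivers. They guess a cost at random and use the scheme of~\cite{BBM} for that guess, which guarantees regret at most $\opt(0)/e$. For priors with two values they prove a matching lower bound. This leaves the following question:
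\begin{quote}
What is the smallest possible regret for a general prior, and which signaling scheme attains it?
\end{quote}

We answer both parts for every prior with finite support.

\subsection{Our Results}

Let the values be $0<v_1<\dots<v_n$, with probabilities $f_1,\dots,f_n$. Let $q(c)$ be the probability that, without signaling, the buyer's value exceeds the cost $c$ and the item nevertheless goes unsold. Put $c_1=0$, and define $c_2<\dots<c_n$ one after another by
\[
\int_{c_j}^{c_{j+1}}\frac{q(c)}{v_j-c}\,dc=f_j .
\]
Our main result (Theorem~\ref{thm:main}) is that the optimal regret is exactly
\[
\rho^\ast=\max_{1\le j\le n}\Big(\opt(c_j)-\E\big[(v-v_j)^+\big]\Big).
\]
The formula can be evaluated with $O(n)$ operations. The optimum is attained, and $2n+\opt(0)/\varepsilon$ signals suffice to come within $\varepsilon$ of it. We also give the hardest distribution over costs explicitly (Theorem~\ref{thm:hard}).

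The formula is a special case of a more general one (Theorem~\ref{thm:target}). Given any non-increasing target for the consumer surplus as a function of the cost, we find the smallest amount by which a scheme must miss it. This gives the optimal regret when the cost is known to lie in a given closed set. It also decides which multiplicative guarantees are possible.

Our construction uses the main idea of Ko and Munagala~\cite{KM22}. They remove equal revenue signals from the prior in continuous time, and analyze the process through the rate at which revenue leaves the residual prior. We run such a process with signals in which each value carries a \emph{label}, the highest cost at which the seller will still serve that value. One rate computation shows that the process can realize any labeling that meets a list of revenue constraints. The optimal scheme then divides the work among the values: low values are used to bring down the prices of low-cost sellers, and high values those of high-cost sellers.

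\paragraph{Impossibility for Single-Cost Schemes.}
We then compare the optimum with the approach of guessing the cost. A mixture of equal revenue schemes, each designed for one cost, always has regret at least $\opt(0)/e$. In contrast, $\rho^\ast<\opt(0)/e$ for \emph{every} prior with at least three positive values (Theorem~\ref{thm:strict}). The ratio between the two can grow linearly in $n$ (Theorem~\ref{thm:gap}). For the uniform prior on a fine grid, $\rho^\ast/\opt(0)$ tends to $e^{-\pi/2}$ (Theorem~\ref{thm:uniform}).

\subsection{Related Work}

The model is an instance of Bayesian persuasion~\cite{KG11} in which the sender does not know the receiver's utility. Babichenko \textit{et al}.~\cite{BTXZ} study regret in such problems, and Bergemann and Schlag~\cite{BS08} study it in monopoly pricing. The closest work is~\cite{ABMT}, from which we take the model and the benchmark. To our knowledge, its bounds are the best previously known.

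Several papers consider a seller with private information from a Bayesian standpoint. Yang~\cite{Yang22} studies a broker who sells segmentations to a seller with a private cost. Mao, Paes Leme, and Wang~\cite{MPW} let the buyer and such a seller exchange signals over several rounds. Deng \textit{et al}.~\cite{DLTZ} study the welfare outcomes attainable with a Bayesian seller, using decompositions of the prior into extremal markets.

Describing a segmentation by the virtual values it induces is also an existing idea. Shen, Tang, and Zeng~\cite{STZ} decompose a prior into posteriors with a common virtual value function. Bergemann, Heumann, and Wang~\cite{BHW} describe segmentations for a screening monopolist through a majorization constraint on inverse hazard rates. Theorem~\ref{thm:plan} is a discrete statement of the same kind, and we prove it in full in the form we need. Our contribution is the solution of the minimax problem and its consequences. The continuous process comes from~\cite{KM22}, where it handles budgets and deadlines. Munagala, Shen, and Xu~\cite{MSX} use a similar process under price regulation.

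\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:warmup} builds a signaling scheme from prescribed labels. Section~\ref{sec:main} chooses the labels and proves that they are optimal. Section~\ref{sec:single} compares the optimum with single-cost schemes. The Appendix contains the remaining proofs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Pricing with a Cost}

The buyer's value $v$ is drawn from a prior $\D$ on $0<v_1<\dots<v_n$, where $n\ge2$ and $v_j$ has probability $f_j>0$. We write
\[
T_j=\sum_{i\ge j}f_i,\qquad S_j=\sum_{i\ge j}f_i\,(v_i-v_j).
\]
Thus $S_j=\E[(v-v_j)^+]$ is the consumer surplus at the uniform price $v_j$, and $S_n=0$.

A \emph{signal} $\theta$ is a distribution on $\{v_1,\dots,v_n\}$, which we view as the seller's posterior. A seller with cost $c$ earns
\[
\R(\theta,c)=\max\Big\{0,\ \max_j\,(v_j-c)\Pr_\theta[v\ge v_j]\Big\}.
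\]
If $c$ exceeds every value in $\supp(\theta)$, she does not sell. Otherwise she posts $p(\theta,c)$, the lowest optimal price in $\supp(\theta)$. We write $\CS(\theta,c)$ for the resulting expected consumer surplus. Actual costs are non-negative, but these definitions make sense for all real $c$.

The following facts about ironed virtual values go back to Myerson~\cite{Myerson81}. Appendix~\ref{app:virtual} has a short proof.

\begin{lemma}\label{lem:virtual}
For each signal $\theta$ there is a non-decreasing function $\kappa=\kappa_\theta(v)\le v$ on $\supp(\theta)$ such that:
\begin{enumerate}
\item[(a)] $\CS(\theta,c)=\E_\theta\big[(v-\kappa)\,\ind(\kappa\ge c)\big]$ for every $c$;
\item[(b)] $\E_\theta\big[(v-\kappa)\,\ind(v\ge v_j)\big]\le\E_\theta\big[(v-v_j)^+\big]$ for every $j$.
\end{enumerate}
In particular, $\CS(\theta,c)$ is non-increasing in $c$.
\end{lemma}

\subsection{Signaling and Regret}

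A \emph{signaling scheme} $\Theta$ is a probability distribution over signals whose mean is $\D$. It may have infinitely many signals. A mixture of schemes is again a scheme, so this definition already allows the intermediary to randomize. Let $\CS(\Theta,c)=\E_{\theta\sim\Theta}[\CS(\theta,c)]$, and let
\[
\opt(c)=\E_\D\big[(v-c)^+\big]-\R(\D,c).
\]
The seller can ignore the signal, so $\CS(\Theta,c)\le\opt(c)$. For each fixed $c$, some scheme attains equality~\cite{BBM}.

The function $\opt$ is continuous and piecewise linear. Away from its breakpoints its derivative is $-q(c)$, where
\[
q(c)=\Pr_\D\big[c<v<p(\D,c)\big]\ \text{ for } c<v_n,\qquad q(c)=0\ \text{ for } c\ge v_n .
\]
So $\opt$ is non-increasing. It is positive exactly when $c<v_{n-1}$.

\begin{definition}[Regret]
Let $C\subseteq[0,\infty)$ be a non-empty closed set of costs. The regret of $\Theta$ on $C$ is $\sup_{c\in C}\big(\opt(c)-\CS(\Theta,c)\big)$. When no set is named, $C=[0,\infty)$. We write $\rho^\ast$ for the infimum of the regret over all schemes in this case.
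\end{definition}

\subsection{Equal Revenue Signals with Labels}

\begin{definition}[Labeled Equal Revenue Signal]\label{def:signal}
Take values $w_1<\dots<w_m$ and labels $\kappa_1\le\dots\le\kappa_m$, with $\kappa_i<w_i$ for $i<m$ and $\kappa_m=w_m$. The labeled equal revenue signal is the unique distribution $(s_1,\dots,s_m)$ on these values with
\begin{equation}\label{eq:signal}
s_i\,(w_i-\kappa_i)=(w_{i+1}-w_i)\sum_{l>i}s_l\qquad\text{for all } i<m .
\end{equation}
\end{definition}

Equation~\eqref{eq:signal} determines $s_{m-1},\dots,s_1$ in turn as positive multiples of $s_m$. It says that a seller with cost $\kappa_i$ is indifferent between the prices $w_i$ and $w_{i+1}$. When $\kappa_1=\dots=\kappa_{m-1}=x$, this is the signal that~\cite{BBM} uses for cost $x$.

\begin{example}\label{ex:running}
Let $\D$ be uniform on $\{1,2,3\}$. Then $\opt(c)=(2-c)/3$ for $c\in[0,2]$. Suppose the cost is either $0$ or $1$. The equal revenue scheme for cost $0$ gives surplus $2/3$ at cost $0$ and nothing at cost $1$. The one for cost $1$, which reveals the value $1$, gives $1/3$ at both costs. The best mixture of the two has regret $1/6$.

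Now send the signal $(\frac12,\frac14,\frac14)$ with probability $\frac23$, and the signal $(0,\frac12,\frac12)$ with probability $\frac13$. In both, the value $2$ has label $1$, and in the first the value $1$ has label $0$. The surplus is $2/3$ at cost $0$ and $1/3$ at cost $1$. The regret on $\{0,1\}$ is zero.
\end{example}

\section{Warmup: Signaling Scheme for Prescribed Labels}
\label{sec:warmup}

In this section we suppose that the labels have been chosen, and we build signals that realize them.

\begin{definition}[Plan]\label{def:plan}
A \emph{plan} is a finite set of \emph{cells}. A cell $a$ has a value $v_a\in\{v_1,\dots,v_n\}$, a label $\kappa_a\le v_a$, and a mass $m_a>0$. The cells with value $v_j$ have total mass $f_j$. The \emph{rent} of a cell is $m_a(v_a-\kappa_a)$, and the cell is \emph{earning} if its rent is positive. The plan is \emph{feasible} if:
\begin{enumerate}
\item[(i)] any two earning cells with $v_a<v_b$ have $\kappa_a\le\kappa_b$; and
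\item[(ii)] for every $j$, the cells with value at least $v_j$ have total rent at most $S_j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:plan}
For every feasible plan there is a scheme $\Theta$, with no more signals than the plan has cells, such that for every cost $c$,
\[
\CS(\Theta,c)=\sum_{a:\ \kappa_a\ge c}m_a\,(v_a-\kappa_a).
\]
\end{theorem}

\subsection{Signaling Algorithm}

Let $m_a(t)$ be the mass left in cell $a$ at time $t$, starting from $m_a(0)=m_a$. A cell is \emph{alive} while $m_a(t)>0$. Algorithm~\ref{alg:main} drains the cells at the rates given by a labeled equal revenue signal. It changes the signal whenever a cell runs out.

\begin{algorithm}[htbp]
\caption{Continuous Algorithm for a Feasible Plan}
\label{alg:main}
\begin{algorithmic}[1]
\While{some cell is alive}
\State Select a live non-earning cell whose value is the highest among all live cells.\label{line:top}
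\State For each lower value that has a live earning cell, select one such cell.
\State Let $\theta=(s_a)$ be the labeled equal revenue signal on the selected cells.
\State Run $dm_a/dt=-s_a$ on the selected cells until one of them is empty.
\State Add $\theta$ to $\Theta$, with weight equal to the time just spent.
\EndWhile
\end{algorithmic}
\end{algorithm}

By condition (i), the selected labels are non-decreasing in the value, so the signal is well defined. What needs proof is that the cell required in line~\ref{line:top} always exists.

\subsection{Optimal Prices for Signals}

\begin{lemma}\label{lem:signal}
The signal $\theta$ of Definition~\ref{def:signal} satisfies
\begin{equation}\label{eq:zero}
\sum_{l\ge i}s_l\,(\kappa_l-w_i)=0\qquad\text{for every } i .
\end{equation}
Further, $\CS(\theta,c)=\sum_{l:\,\kappa_l\ge c}s_l\,(w_l-\kappa_l)$ for every $c$.
\end{lemma}

\begin{proof}
Let $G_i=\sum_{l\ge i}s_l$. Equation~\eqref{eq:signal} can be written as $s_i\kappa_i=w_iG_i-w_{i+1}G_{i+1}$, and we also have $s_m\kappa_m=w_mG_m$. Summing gives $\sum_{l\ge i}s_l\kappa_l=w_iG_i$, which is~\eqref{eq:zero}.

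Hence the price $w_i$ earns $\sum_{l\ge i}s_l(\kappa_l-c)$. If $c>\kappa_m$ there is no sale. Otherwise, since the labels are non-decreasing, the lowest optimal price is the first $w_i$ with $\kappa_i\ge c$. The surplus at this price is $\sum_{l\ge i}s_l(w_l-w_i)$, which equals $\sum_{l\ge i}s_l(w_l-\kappa_l)$ by~\eqref{eq:zero}.
\end{proof}

\subsection{Slack Preservation in Algorithm~\ref{alg:main}}

Define the \emph{slack} of the value $v_j$ at time $t$ as
\[
\sigma_j(t)=\sum_{a:\ v_a\ge v_j}m_a(t)\,(\kappa_a-v_j).
\]
This is the revenue that the labels promise the seller from the remaining buyers with value at least $v_j$, minus the revenue she would get from them by posting $v_j$. At time $0$ it equals $S_j$ minus the rent of these cells, so $\sigma_j(0)\ge0$ by condition (ii). As in~\cite{KM22}, we analyze the process by showing that two revenues fall at the same rate.

\begin{lemma}\label{lem:slack}
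Line~\ref{line:top} can always be executed. As long as $v_j$ has a live earning cell, $\sigma_j(t)=\sigma_j(0)$.
\end{lemma}

\begin{proof}
We use induction on the iterations. Suppose the second claim holds at the start of an iteration, and let $v_h$ be the highest value of a live cell. Only cells of value $v_h$ contribute to $\sigma_h(t)$. If one of them were live and earning, we would have $\sigma_h(t)<0\le\sigma_h(0)$, a contradiction. So all live cells of value $v_h$ are non-earning, and line~\ref{line:top} succeeds.

It follows that each value $v_j$ with a live earning cell is below $v_h$, and so belongs to the support of the signal. During the iteration, Equation~\eqref{eq:zero} gives
\[
\frac{d\sigma_j}{dt}=-\sum_{a\text{ selected}:\ v_a\ge v_j}s_a\,(\kappa_a-v_j)=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
Each iteration empties a cell, which bounds the number of signals. The total mass falls at rate $1$, so the weights sum to $1$. Every cell is drained completely, so the mean of the signals is $\D$. By Lemma~\ref{lem:signal}, each unit of mass drained from a cell $a$ adds $v_a-\kappa_a$ to $\CS(\Theta,c)$ if $\kappa_a\ge c$, and adds nothing otherwise.
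\end{proof}

\section{Main Result: Signaling Scheme with Optimal Regret}
\label{sec:main}

We now choose the labels. It takes no more work to do this for an arbitrary surplus target.

\subsection{Targets and Levels}

A \emph{target} is a non-increasing, left-continuous function $g:[0,\infty)\to[0,\infty)$ that vanishes for large $c$. The \emph{shortfall} of a scheme $\Theta$ is $\sup_{c\ge0}\big(g(c)-\CS(\Theta,c)\big)$, which is non-negative. For a \emph{level} $y\in(0,g(0)]$, let
\[
\gamma(y)=\max\{c\ge0: g(c)\ge y\}.
\]
The function $\gamma$ is non-increasing, and $g(c)\ge y$ holds exactly when $c\le\gamma(y)$.

Think of the target as a stack of thin slices. The slice at level $y$ has to be delivered at all costs up to $\gamma(y)$, so it needs a cell with label at least $\gamma(y)$. With the value $v_j$, a slice of height $dy$ uses mass $dy/(v_j-\gamma(y))$. We give the highest slices, which need the lowest labels, to the lowest values.

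\begin{definition}[Levels]\label{def:levels}
Let $y_1=g(0)$. For $j=1,\dots,n-1$, let $y_{j+1}$ be the smallest $z\in[0,y_j]$ such that
\[
\int_z^{y_j}\frac{dy}{(v_j-\gamma(y))^+}\le f_j ,
\]
where $1/0=\infty$. Let $\rho(g)=\max_{1\le j\le n}(y_j-S_j)$.
\end{definition}

The smallest $z$ exists by monotone convergence. Since $\gamma$ is non-increasing and the integral is finite, $\gamma(y)<v_j$ for all $y\in(y_{j+1},y_j]$. Also $\rho(g)\ge y_n\ge0$.

\begin{theorem}\label{thm:target}
For every prior and every target $g$, the minimum shortfall over all schemes exists and equals $\rho(g)$. For each $\varepsilon>0$, Algorithm~\ref{alg:main} yields a scheme with at most $2n+g(0)/\varepsilon$ signals and shortfall at most $\rho(g)+\varepsilon$.
\end{theorem}

The next two subsections prove the upper and the lower bound.

\subsection{Construction of the Plan}

Write $\rho=\rho(g)$. For each $j<n$ with $y_j>\max\{y_{j+1},\rho\}$, cut the interval $(\max\{y_{j+1},\rho\},\,y_j]$ into as few pieces of length at most $\varepsilon$ as possible. Since $y_n\le\rho$, the pieces for all $j$ together partition $(\rho,y_1]$.

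For each piece $(\alpha,\beta]$ that belongs to $j$, create a cell with
\[
\text{value } v_j,\qquad\text{label }\gamma(\beta),\qquad\text{mass }\frac{\beta-\alpha}{v_j-\gamma(\beta)} .
\]
Its rent is $\beta-\alpha$. On the piece we have $\gamma(y)\ge\gamma(\beta)$, so the mass is at most $\int_\alpha^\beta dy/(v_j-\gamma(y))$. By Definition~\ref{def:levels}, the cells of value $v_j$ therefore have total mass at most $f_j$. Put any remaining mass of each value into one non-earning cell. There are at most $2n+g(0)/\varepsilon$ cells.

\begin{lemma}\label{lem:upper}
This plan is feasible, and its scheme has shortfall at most $\rho+\varepsilon$.
\end{lemma}

\begin{proof}
Higher values receive lower levels, and hence weakly higher labels. This is condition (i). The cells with value at least $v_j$ have total rent $(y_j-\rho)^+\le S_j$, which is condition (ii).

Fix a cost $c\ge0$. The cell of the piece $(\alpha,\beta]$ has label at least $c$ exactly when $\beta\le g(c)$. By Theorem~\ref{thm:plan}, $\CS(\Theta,c)$ is the total length of these pieces. They cover all of $(\rho,g(c)]$ except for part of one piece. Hence $\CS(\Theta,c)\ge g(c)-\rho-\varepsilon$.
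\end{proof}

As $\varepsilon\to0$, a subsequence of these schemes converges to a scheme with shortfall at most $\rho$. We check this in Appendix~\ref{app:limit}.

\subsection{Optimality of the Plan}

\begin{lemma}\label{lem:lower}
If a scheme $\Theta$ has shortfall $\rho$, then $y_j\le S_j+\rho$ for every $j$.
\end{lemma}

\begin{proof}
Draw $\theta\sim\Theta$ and $v\sim\theta$, and let $\kappa=\kappa_\theta(v)$. Then $v\sim\D$ and $\kappa\le v$. Averaging Lemma~\ref{lem:virtual} over $\theta$ gives
\begin{equation}\label{eq:avg}
\CS(\Theta,c)=\E\big[(v-\kappa)\ind(\kappa\ge c)\big],\qquad
\E\big[(v-\kappa)\ind(v\ge v_j)\big]\le S_j .
\end{equation}
The case $j=1$ shows that $\kappa$ is integrable.

We first sort the values and the labels separately. Let $V$ and $K$ be the non-increasing quantile functions of $v$ and $\kappa$ on $(0,1)$. Then $K\le V$, and $V=v_j$ on $(T_{j+1},T_j)$. Define the non-decreasing, absolutely continuous function
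\[
B(\tau)=\rho+\int_0^\tau(V-K).
\]
An event $E$ of probability $\tau$ satisfies $\E[v\ind_E]\le\int_0^\tau V$ and $\E[\kappa\ind_E]\le\int_0^\tau K$. The first is an equality for $E=\{v\ge v_j\}$, and the second for $E=\{\kappa\ge c\}$. Together with~\eqref{eq:avg}, this gives
\begin{equation}\label{eq:B}
B(T_j)\le\rho+S_j,\qquad
B\big(\Pr[\kappa\ge c]\big)\ge\rho+\CS(\Theta,c)\ge g(c)\quad\text{for } c\ge0 .
\end{equation}
The second inequality implies that
\begin{equation}\label{eq:K}
K(\tau)\ge\gamma(y)\qquad\text{whenever } B(\tau)<y\le y_1 .
\end{equation}
Indeed, $B(\Pr[\kappa\ge\gamma(y)])\ge g(\gamma(y))\ge y>B(\tau)$, and so $\Pr[\kappa\ge\gamma(y)]>\tau$.

By the first inequality in~\eqref{eq:B}, it now suffices to show $B(T_j)\ge y_j$ for all $j$. We use induction. For $j=1$, we have $B(1)\ge g(0)$ by~\eqref{eq:B}. Assume the claim for $j$, and let $z=B(T_{j+1})\ge0$. If $z\ge y_j$ we are done, so assume $z<y_j$.

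Let $\gamma_+$ be the right limit of $\gamma$, which differs from $\gamma$ at only countably many points. Define $\phi(y)=1/(v_j-\gamma_+(y))^+$ for $y\in(z,y_j)$, and $\phi=0$ elsewhere. For almost every $\tau\in(T_{j+1},T_j)$ with $B(\tau)\in(z,y_j)$, Equation~\eqref{eq:K} gives
\[
B'(\tau)=v_j-K(\tau)\le v_j-\gamma_+(B(\tau)).
\]
So $\phi(B(\tau))B'(\tau)\le1$ almost everywhere on $(T_{j+1},T_j)$, with the convention $\infty\cdot0=0$. Since $B(T_j)\ge y_j$, a change of variables yields
\[
\int_z^{y_j}\frac{dy}{(v_j-\gamma(y))^+}=\int_{T_{j+1}}^{T_j}\phi(B(\tau))\,B'(\tau)\,d\tau\le T_j-T_{j+1}=f_j .
\]
By the minimality of $y_{j+1}$, we get $z\ge y_{j+1}$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower}, with Appendix~\ref{app:limit}, prove Theorem~\ref{thm:target}.

\subsection{The Optimal Regret}

For a closed set of costs $C$, let $g_C(c)=\opt(\min\{c'\in C:c'\ge c\})$, with $g_C(c)=0$ if there is no such $c'$. Since $C$ is closed and $\opt$ is continuous and non-increasing, $g_C$ is a target.

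For unrestricted costs, define \emph{thresholds} as follows. Let $c_1=0$, and let $c_{j+1}$ be the smallest solution of
\begin{equation}\label{eq:thresholds}
\int_{c_j}^{c_{j+1}}\frac{q(c)}{v_j-c}\,dc=f_j\qquad(j=1,\dots,n-1).
\end{equation}
A seller with cost just below $v_j$ strictly prefers the price $v_n$ to every price at most $v_j$. So $q(c)\ge f_j$ for such costs, and the integral diverges at $v_j$. By induction, $c_{j+1}$ exists and lies in $(c_j,v_j)$.

\begin{theorem}[Optimal regret]\label{thm:main}
For every prior, the minimum regret on a closed set $C$ exists and equals $\rho(g_C)$. For $C=[0,\infty)$ it equals
\[
\rho^\ast=\max_{1\le j\le n}\big(\opt(c_j)-S_j\big),
\]
and it can be computed with $O(n)$ arithmetic operations, logarithms, and exponentials.
\end{theorem}

\begin{proof}
The function $\CS(\Theta,\cdot)$ is non-increasing and at most $\opt$. Hence the regret on $C$ equals the shortfall for $g_C$, and Theorem~\ref{thm:target} gives the first claim.

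For $g=\opt$, substitute $y=\opt(c)$ in Definition~\ref{def:levels}. We have $dy=-q(c)\,dc$, and $\gamma(\opt(c))=c$ for almost every $c$ with $q(c)>0$. The integral becomes the one in~\eqref{eq:thresholds}, so $y_j=\opt(c_j)$ by induction.

Finally, $\R(\D,\cdot)$ is the upper envelope of $n+1$ lines with sorted slopes, which can be found in linear time. So $q$ is a step function with $O(n)$ pieces. On each piece the integral in~\eqref{eq:thresholds} is a logarithm, and one pass finds all the thresholds.
\end{proof}

\begin{example}
For the prior of Example~\ref{ex:running}, $q(c)=1/3$ almost everywhere on $[0,2]$. This gives $c_2=1-1/e$ and $c_3=2-(e+1)/e^2$. Since $(S_1,S_2,S_3)=(1,\frac13,0)$,
\[
\rho^\ast=\max\Big\{-\frac13,\ \frac1{3e},\ \frac{e+1}{3e^2}\Big\}=\frac{e+1}{3e^2}\approx0.168 .
\]
The bound of~\cite{ABMT} is $2/(3e)\approx0.245$.
\end{example}

\paragraph{The hardest cost distribution.}
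Let $J$ be an index attaining the maximum in Theorem~\ref{thm:main}. We have $\rho^\ast\ge\opt(c_n)>0$, because $c_n<v_{n-1}$. Also $\opt(0)-S_1=v_1-\R(\D,0)\le0$, so $J\ge2$. Let $w(x)=v_j$ for $x\in[c_j,c_{j+1})$. Define a distribution function by
\[
\Lambda(c)=\exp\Big(-\int_c^{c_J}\frac{dx}{w(x)-x}\Big)\qquad\text{for } 0\le c\le c_J,
\]
with $\Lambda=0$ below $0$ and $\Lambda=1$ above $c_J$.

For $j<J$ and $0<c<\min\{v_j,c_J\}$, the logarithmic derivative of $(v_j-c)\Lambda(c)$ is $1/(w(c)-c)-1/(v_j-c)$. It is positive before $c_j$, zero on $(c_j,c_{j+1})$, and negative afterwards. Hence, for some constant $a_j>0$,
\begin{equation}\label{eq:aj}
(v_j-c)^+\Lambda(c)\le a_j\ \text{ for all } c,\qquad\text{with equality exactly on } [c_j,c_{j+1}].
\end{equation}
By~\eqref{eq:thresholds} and~\eqref{eq:aj},
\begin{equation}\label{eq:M}
M:=\sum_{j<J}f_ja_j=\int_0^{c_J}\Lambda(c)\,q(c)\,dc .
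\end{equation}

\begin{theorem}\label{thm:hard}
If the cost is drawn from $\Lambda$, then every scheme has $\E[\opt(c)-\CS(\Theta,c)]\ge\rho^\ast$.
\end{theorem}

\begin{proof}
By~\eqref{eq:avg}, the expected surplus is $\E[(v-\kappa)\Lambda(\kappa)]$. The values below $v_J$ contribute at most $M$ by~\eqref{eq:aj}. The others contribute at most $S_J$ by~\eqref{eq:avg}. The expected benchmark is $\int_0^\infty\Lambda(c)q(c)\,dc=M+\opt(c_J)$. The difference is at least $\opt(c_J)-S_J=\rho^\ast$.
\end{proof}

\paragraph{Discussion.}
Theorem~\ref{thm:target} also settles multiplicative guarantees. A scheme can deliver $\alpha\cdot\opt(c)$ at every cost in $C$ if and only if $\rho(\alpha g_C)=0$. More generally, a target $g$ can be met at all costs at once if and only if $y_j\le S_j$ for every $j$.

\section{Impossibility of Optimal Regret for Single-Cost Schemes}
\label{sec:single}

Call a scheme a \emph{single-cost scheme} for $x\ge0$ if each of its signals is a point mass, or a labeled equal revenue signal whose labels other than the top one all equal $x$. Guessing the cost and using the equal revenue scheme for the guess, with the values at most the guess revealed, gives a mixture of such schemes.

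\begin{theorem}\label{thm:strict}
Every mixture of single-cost schemes has regret at least $\opt(0)/e$. The optimal regret satisfies $\rho^\ast=\opt(0)/e$ if $n=2$, and $\rho^\ast<\opt(0)/e$ if $n\ge3$.
\end{theorem}

The equality for $n=2$ and the weak inequality for all $n$ are the results of~\cite{ABMT}. The advantage of the optimal scheme can be arbitrarily large.

\begin{theorem}\label{thm:gap}
For every $n\ge2$ there is a prior with $n$ values for which $\rho^\ast\le2$, while every mixture of single-cost schemes has regret at least $(n-1)^2/(en)$. For the same prior, sending no signal has regret $(n-1)^2/n$.
\end{theorem}

There is also a constant factor gap for the uniform prior. We prove this in Appendix~\ref{app:uniform}.

\begin{theorem}\label{thm:uniform}
For the uniform prior on $\{1/n,2/n,\dots,1\}$, we have $\rho^\ast/\opt(0)\to e^{-\pi/2}$ as $n\to\infty$.
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:strict} and~\ref{thm:gap}}

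\paragraph{Proof of Theorem~\ref{thm:strict}.}
Write $u=\opt(0)$. By Lemma~\ref{lem:signal}, a single-cost scheme for $x$ gives the same surplus at all costs $c\le x$, and this surplus is at most $\opt(x)$. It gives no surplus at costs above $x$.

Let $x$ be random, let $Y=\opt(x)$, and suppose the mixture has regret at most $\rho\in(0,u)$. For $y\in(\rho,u]$, consider the largest cost $c$ with $\opt(c)=y$. Only guesses $x\ge c$ give surplus at this cost, and they have $Y\le y$. Hence $\E[Y\ind(Y\le y)]\ge y-\rho$. Whenever $Y>0$ we have $1=Y/u+\int_0^uY\ind(Y\le y)\,y^{-2}\,dy$. Taking expectations,
\[
1\ge\frac{u-\rho}{u}+\int_\rho^u\frac{y-\rho}{y^2}\,dy=\ln\frac u\rho .
\]
This proves the first claim.

For the second claim, take $J$, $\Lambda$, and $M$ from Section~\ref{sec:main}, and let $c\in[0,c_J]$. The seller can post the price $v_J$, so
\begin{equation}\label{eq:post}
\opt(c)-S_J\le\sum_{j<J}f_j\,(v_j-c)^+ .
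\end{equation}
The left side is at least $\rho^\ast>0$. By~\eqref{eq:aj}, it follows that $\Lambda(c)\le M/(\opt(c)-S_J)$. Substituting in~\eqref{eq:M},
\begin{equation}\label{eq:log}
M\le M\int_0^{c_J}\frac{q(c)}{\opt(c)-S_J}\,dc=M\ln\frac{u-S_J}{\rho^\ast}.
\end{equation}
Thus $\rho^\ast\le(u-S_J)/e$. There are three cases:
\begin{enumerate}
\item If $J<n$, then $S_J>0$, and so $\rho^\ast<u/e$.
\item If $J=n\ge3$, then~\eqref{eq:aj} is strict for $j=2$ on $(c_1,c_2)$. The function $q$ has positive integral on this interval. So~\eqref{eq:log} is strict, and again $\rho^\ast<u/e$.
\item If $J=n=2$, then $q(c)>0$ only when the seller posts $v_2$. At such costs in $[0,c_2]$, both~\eqref{eq:post} and~\eqref{eq:aj} are equalities. So~\eqref{eq:log} is an equality, and $\rho^\ast=u/e$. \qed
\end{enumerate}

\paragraph{Proof of Theorem~\ref{thm:gap}.}
Let $v_j=n^{j-1}$ and $T_j=n^{1-j}$. Then $f_jv_j=1-1/n$ for $j<n$, and $f_nv_n=1$. It follows that $S_j=(n-j)(1-1/n)$ and $\opt(0)=(n-1)^2/n$. Theorem~\ref{thm:strict} gives the bound for mixtures.

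Without signaling, the price $v_j$ earns $1-c/v_j$. Every seller with $0<c<v_n$ therefore posts $v_n$ and leaves no surplus. Letting $c\to0$ shows that the regret is $\opt(0)$.

Now consider the plan with one cell per value, and labels $\kappa_1=0$, $\kappa_j=v_{j-1}$ for $1<j<n$, and $\kappa_n=v_n$. Each earning cell has rent at most $1-1/n$, so the plan is feasible. Fix $c<v_{n-1}$, since otherwise $\opt(c)=0$. Let $h$ be the least index with $v_h\ge c$. The seller can post $v_n$, so $\opt(c)\le\sum_{h\le j<n}f_jv_j$. Every cell with $j>h$ has label at least $c$. By Theorem~\ref{thm:plan}, the regret at $c$ is at most
\[
f_hv_h+\sum_{h<j<n}f_j\kappa_j\le1+n\cdot\frac1n=2. \tag*{\qed}
\]

\section{Conclusion}
\label{sec:conclusion}

We have determined how much consumer surplus an intermediary must give up when it does not know the seller's cost. With two values, only one of them earns rent, and guessing the cost is optimal. With more values, the intermediary does strictly better by assigning different values to different ranges of costs.

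Some questions remain. Our proofs assume a finite support, and it would be useful to have a direct construction for continuous priors. One can also ask for the worst ratio $\rho^\ast/\opt(0)$ within natural classes, such as priors with a monotone hazard rate. Finally, what is the optimal regret when the buyer has a private deadline, as in~\cite{KM22}? There the seller may use lotteries, and a single label per type no longer describes her response.

\appendix

\section{Proof of Lemma~\ref{lem:virtual}}
\label{app:virtual}

Fix $\theta$, and let $\bar v$ be the top of its support. For $c\le\bar v$, the price $p(\theta,c)$ is non-decreasing in $c$. This is because a lower price in the support sells strictly more often, so its advantage over a higher price falls strictly as $c$ rises.

For $v\in\supp(\theta)$, consider the costs $c\le\bar v$ at which some price in the support that is at most $v$ is optimal. This set is closed and contains all very negative costs. Let $\kappa_\theta(v)$ be its maximum. Then the buyer with value $v$ buys exactly when $c\le\kappa_\theta(v)$. The function $\kappa_\theta(v)$ is non-decreasing in $v$ and Borel in $\theta$. It is at most $v$, because the seller never prices below her cost.

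The profit $\R(\theta,c)$ is continuous and piecewise linear in $c$, and it vanishes for $c\ge\bar v$. Away from its breakpoints, its derivative is minus the probability of a sale, namely $-\Pr_\theta[\kappa\ge c]$. Hence
\[
\R(\theta,c)=\E_\theta\big[(\kappa-c)^+\big].
\]
Subtracting this from the welfare $\E_\theta[(v-c)\ind(\kappa\ge c)]$ proves (a).

Part (b) is trivial if $v_j>\bar v$. Otherwise, let $w$ be the least value in the support with $w\ge v_j$, and take $c=\kappa_\theta(w)$. Since $\kappa_\theta$ is non-decreasing,
\[
\E_\theta\big[(\kappa-c)\ind(v\ge v_j)\big]=\R(\theta,c)\ge(v_j-c)\Pr_\theta[v\ge v_j].
\]
So $\E_\theta[\kappa\ind(v\ge v_j)]\ge v_j\Pr_\theta[v\ge v_j]$, which is (b). \qed

\section{Attainment in Theorem~\ref{thm:target}}
\label{app:limit}

We first show that $\CS(\cdot,c)$ is upper semicontinuous. Let $\theta_k\to\theta$. By passing to a subsequence, we may assume that the seller never sells, in which case there is nothing to prove, or that she always posts the same price $p$. Then $p$ is optimal for $\theta$ by continuity, and $\CS(\theta_k,c)\to\E_\theta[(v-p)^+]$.

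If $\Pr_\theta[v\ge p]=0$, this limit is zero. Otherwise $p\in\supp(\theta)$, since raising $p$ to the next value in the support would earn strictly more. So $p\ge p(\theta,c)$, and the limit is at most $\CS(\theta,c)$.

Signaling schemes form a weakly compact set of distributions on the simplex. Take a weak limit $\Theta$ of schemes $\Theta_k$ from Lemma~\ref{lem:upper} with $\varepsilon\to0$. Since $\CS(\cdot,c)$ is bounded and upper semicontinuous,
\[
\CS(\Theta,c)\ge\limsup_k\CS(\Theta_k,c)\ge g(c)-\rho(g)\qquad\text{for every } c\ge0 . \tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:uniform}}
\label{app:uniform}

Here $v_j=j/n$ and $f_j=1/n$. Uniformly in $c\in[0,1]$ and in $j$,
\[
\opt(c)=\frac{(1-c)^2}{4}+O(1/n),\qquad S_j=\frac{(1-v_j)^2}{2}+O(1/n).
\]
Since $\opt(\gamma(y))=y$, the first estimate gives $\gamma(y)=1-2\sqrt y+O(n^{-1/2})$, uniformly in $y$.

We interpolate the levels by the mass used so far. For $j<n$ and $m\in[(j-1)/n,\,j/n]$, define $z(m)$ by
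\[
\int_{z(m)}^{y_j}\frac{dy}{v_j-\gamma(y)}=m-\frac{j-1}{n}.
\]
Then $z$ is Lipschitz, $z((j-1)/n)=y_j$ for all $j\le n$, and $z(0)=1/4+O(1/n)$. Almost everywhere,
\[
z'(m)=\gamma(z)-v_j=1-m-2\sqrt z+O(n^{-1/2}).
\]

The equation $\bar z'=1-m-2\sqrt{\bar z}$ with $\bar z(0)=1/4$ has the parametric solution
\[
1-m=e^{-s}\cos s,\qquad \bar z=\tfrac14e^{-2s}(\cos s+\sin s)^2,\qquad s\in[0,\pi/2].
\]
Indeed, both sides of the equation equal $-e^{-s}\sin s$. The square root is increasing, so the derivative of $|z-\bar z|$ is at most $O(n^{-1/2})$ almost everywhere. Hence $z-\bar z\to0$ uniformly. By Theorem~\ref{thm:main},
\[
\rho^\ast\to\max_{0\le m\le1}\Big(\bar z(m)-\frac{(1-m)^2}{2}\Big)
=\max_{0\le s\le\pi/2}\ \tfrac14e^{-2s}(\sin2s-\cos2s).
\]
The last function has derivative $e^{-2s}\cos2s$. Its maximum is at $s=\pi/4$, where it equals $e^{-\pi/2}/4$. Since $\opt(0)\to1/4$, the theorem follows. \qed

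\end{document}
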